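\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Dynamics of Heavy Atoms in Strong Magnetic Fields]{Heavy Atoms in Strong Magnetic Fields:\\ The Rigorous Derivation of the Time-Dependent Density Matrix Theory and of the 1D Cubic NLS from 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D Schr\"odinger dynamics of $N$ electrons and point nuclei of charge $Z\sim N$ in a homogeneous magnetic field $B\gtrsim Z^3$. Lieb, Solovej, and Yngvason found the ground state energy in this range. We find the dynamics. If $B\sim Z^3$, the limit is the Hamiltonian flow of their density matrix functional. If $B/Z^3\to\infty$, at any rate, the limit is a 1D equation with contact interactions, which for pure longitudinal states is the cubic NLS with attractive point defects. The Coulomb potentials are not cut off, the convergence holds for all times, and the only regularity required of the data is bounded energy per particle.
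\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the surface of a neutron star, the magnetic field is strong enough to determine the shape of atoms \cite{Lai}. The electrons are held in the lowest Landau band, and they move much more easily along the field than across it. With fixed nuclei of charges $q_aZ$, $q_a>0$, at points $R_1,\dots,R_M$, the $N$ electrons are described by
\begin{equation}\label{phys}
\sum_{j=1}^N\Big([\sigma_j\cdot(-i\nabla_j+\mathbf A(x_j))]^2-\sum_{a=1}^M\frac{q_aZ}{|x_j-R_a|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
\end{equation}
on $\bigwedge^N\mathfrak h$, where $\mathfrak h=L^2(\R^3;\mathbb C^2)$ and $\mathbf A(x)=\frac12(0,0,B)\times x$.

Lieb, Solovej, and Yngvason \cite{LSY1,LSY2} determined the asymptotic ground state energy of a heavy atom for all field strengths. For $B\ll Z^3$ the answer is semiclassical. For \emph{superstrong} fields $B\sim Z^3$, it is given by a functional of 1D density matrices, one for each field line. For \emph{hyperstrong} fields $B\gg Z^3$, the atom is a needle and the Coulomb potentials act like delta functions. See also \cite{HS,FM} for the static theory, and \cite{BSY,BD} for $B\to\infty$ at fixed $N$ and $Z$. These works leave the following question open.

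\begin{problem}
Derive the time-dependent versions of the density matrix theory and of the hyperstrong theory from the evolution generated by \eqref{phys}, as $N$, $Z$, and $B$ tend to infinity together.
\end{problem}

We solve this problem in both regimes. To state the result, define $\eta$, $\Lambda$, and $\eps$ by
\[
\eta=\frac B{NZ^2},\qquad \Lambda\sinh\frac\Lambda2=\eta^{1/2},\qquad \eps=\frac1{\sinh(\Lambda/2)} .
\]
Then $\Lambda=\int_{-1}^1(\eps^2+z^2)^{-1/2}dz$, and $\Lambda\sim\ln\eta$ for large $\eta$. We measure transverse lengths in units of $(N/B)^{1/2}$, longitudinal lengths in units of $(Z\Lambda)^{-1}$, and time in units of $(Z\Lambda)^{-2}$. The ratio of the two lengths is $\eps$. In the new coordinates $x=(y,z)\in\R^{2+1}$, operator \eqref{phys} becomes
\begin{equation}\label{HN}
H_N=\sum_{j=1}^N\big(T_j-U_\eps(x_j)\big)+\frac1Z\sum_{i<j}V_\eps(x_i-x_j),
\end{equation}
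where
\begin{gather*}
T=-\partial_z^2+\eps^{-2}K,\qquad K=\big(-i\nabla_y+\tfrac N2y^\perp\big)^2+N\sigma_3,\\
V_\eps(y,z)=\frac1{\Lambda\sqrt{\eps^2|y|^2+z^2}},\qquad U_\eps=\sum_aq_aV_\eps(\cdot-X_a).
\end{gather*}
The rescaled nuclear positions $X_a=(Y_a,\zeta_a)$ are kept fixed. We let $N\to\infty$ with $N/Z\to\lambda\in(0,\infty)$ in one of two ways.
\begin{itemize}
\item[(S)] $\eta$ has a positive finite limit, so $\eps\to\eps_*>0$. We set $\Y=\R^2$ and $V_*=V_{\eps_*}$.
\item[(H)] $\eta\to\infty$, so $\eps\to0$. We let $\Y$ be a single point of unit mass and $V_*=\delta(z)$. The variable $y$ is then absent from the limit.
\end{itemize}

Let $\psi_N(t)=e^{-itH_N}\psi_N(0)$ be normalized. In case (S), we let $\Gamma_N^{(k)}(t,\mathbf y_k)$ be the operator on $L^2(\R^k)$ with kernel
\[
\int\psi_N(t,\mathbf y_k,\mathbf z_k,\mathbf x_{N-k})\,\overline{\psi_N}(t,\mathbf y_k,\mathbf z_k',\mathbf x_{N-k})\,d\mathbf x_{N-k},
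\]
all spins being summed. In case (H), we integrate over $\mathbf y_k$ as well. We write $\Gamma_n\Rightarrow\Gamma$ if
\[
\Tr\Big|\int_{\Y^k}f\,(\Gamma_n-\Gamma)\,d\mathbf y_k\Big|\to0\quad\text{for all bounded continuous }f .
\]
In case (H) this is convergence in trace norm.

For a measurable family $\Gamma(y)\geq0$, $y\in\Y$, of operators on $L^2(\R)$, put
\[
\rho_\Gamma(y,z)=\Gamma(y)(z,z),\qquad W_\Gamma=V_**\rho_\Gamma,\qquad E(\Gamma)=\int\Tr\big(-\partial_z^2\Gamma(y)\big)dy .
\]
We call $\Gamma$ \emph{admissible} if $\int\Tr\Gamma(y)dy=1$ and $E(\Gamma)<\infty$, and if in case (S) it obeys the Pauli bound $\Gamma(y)\leq1/2\pi$. The limit equation is
\begin{equation}\label{DM}
i\partial_t\Gamma_t(y)=\big[h(y)+\lambda W_{\Gamma_t}(y,\cdot),\,\Gamma_t(y)\big],
\end{equation}
where $h(y)=-\partial_z^2-\sum_aq_aV_*((y,\cdot)-X_a)$. For almost every $y$, this operator is self-adjoint with form domain $H^1(\R)$. A \emph{solution} of \eqref{DM} is a family with $W_{\Gamma_t}\in L^1_{t,\rm loc}L^\infty_x$ and
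\[
\Gamma_t(y)=\mathcal U_t(y)\Gamma_0(y)\mathcal U_t(y)^*,
\]
where $\mathcal U_t(y)$ is the unitary propagator of $h(y)+\lambda W_{\Gamma_t}(y,\cdot)$. Part of our result is that every admissible $\Gamma_0$ has a unique global solution.

\begin{theorem}[main theorem, hyperstrong fields]\label{thmH}
Assume \textnormal{(H)}, let $\Gamma_0$ be admissible, and suppose that

\textnormal{(a)} $\langle\psi_N(0),H_N\psi_N(0)\rangle\leq CN$;

\textnormal{(b)} $\Gamma_N^{(k)}(0)\Rightarrow\Gamma_0^{\otimes k}$ for $k=1,2$;

\textnormal{(c)} $\|\mathbf 1_{|y_1|>R_N}\psi_N(0)\|\to0$ for some $R_N\geq1$ with $\ln R_N=o(\ln\eta)$.

\noindent Then, for all $k\geq1$ and $t_0>0$,
\[
\lim_{N\to\infty}\ \sup_{|t|\leq t_0}\Tr\big|\Gamma_N^{(k)}(t)-\Gamma_t^{\otimes k}\big|=0,
\]
where $\Gamma_t$ solves \eqref{DM}. If $\Gamma_0=|\phi_0\rangle\langle\phi_0|$, then \textnormal{(b)} is needed only for $k=1$, and $\Gamma_t=|\phi_t\rangle\langle\phi_t|$ with
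\begin{equation}\label{NLS}
i\partial_t\phi=-\partial_z^2\phi-\sum_aq_a\delta(z-\zeta_a)\phi+\lambda|\phi|^2\phi .
\end{equation}
\end{theorem}

\begin{theorem}[main theorem, superstrong fields]\label{thmS}
Assume \textnormal{(S)}, let $\Gamma_0$ be admissible, and suppose that \textnormal{(a)} and \textnormal{(b)} hold. Then $\Gamma_N^{(k)}(t)\Rightarrow\Gamma_t^{\otimes k}$ for all $k\geq1$, uniformly on bounded time intervals, where $\Gamma_t$ solves \eqref{DM}.
\end{theorem}

Thus, in a hyperstrong field, the longitudinal motion of the $N$ fermions can be that of a Bose condensate, the antisymmetry being carried by the transverse variables. An example is the Slater determinant of the spin-down orbitals $(y^1-iy^2)^me^{-N|y|^2/4}\phi_0(z)$, $0\leq m<N$. More generally, every admissible $\Gamma_0$ is reached by Slater determinants that satisfy our hypotheses (Appendix \ref{appB}).

In the original units, (a) says that the energy is at most $CNZ^2\Lambda^2$, the scale of the binding energy. Condition (c) lets the electrons spread over $(B/Z^3)^{o(1)}$ times the natural radius. This is where the effective coupling starts to change, because $V_\eps(y,\cdot)\to(1-s)\delta$ when $|y|=\eps^{-s}$ with $0<s<1$. We obtain no rate of convergence, and we do not treat $B\ll Z^3$.

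As far as we know, no effective dynamics has been derived from \eqref{phys} in either regime. Without a field, mean-field limits for fermions were proved in \cite{BPS} for regular potentials and in \cite{FK,PRSS} for the Coulomb potential, in other scalings or under extra assumptions on the limiting flow. With a field, Benedikter, Boccato, Monaco, and Nguyen \cite{BBMN} derived the Hartree--Fock equation for regular potentials and data with a semiclassical commutator structure. Magnetic Vlasov and fluid equations were obtained in \cite{CS,BP}, and P\'erice and Rougerie \cite{PR} studied the large field limit of the 2D Hartree equation. These are semiclassical limits, whereas the motion along the field in \eqref{DM} stays quantum. Reductions to a 1D cubic NLS are known for the confined Schr\"odinger--Poisson system \cite{BCDM} and for confined bosons with short-range interactions, see for example \cite{CH}.

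The main difficulty is that $H_N$ contains a diverging transverse operator together with an attraction that is not uniformly controlled by the kinetic energy of one electron. An electron on the innermost Landau orbit feels a delta well of strength about $1+\Lambda^{-1}\ln N$. This is unbounded throughout (S), and in (H) when $\eta=N^{o(1)}$. To estimate the potentials, we split the transverse energies and combine an $L^2\to L^\infty$ bound for the spectral projection with a 1D Sobolev inequality, as Chen and Holmer do in \cite[Lemma 3.2]{CH}. To this we add the Pauli bound on each field line, which underlies \cite{LSY1}. We then take limits of marginals in the spirit of Spohn \cite{Spohn}. Following Ammari and Nier \cite{AN}, see also \cite{ALR}, we identify the limit through a Liouville equation and a superposition principle. This route needs no higher powers of the energy.

\subsection{Organization of the Paper}
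Section \ref{s2} assembles the proof of the main theorems. Section \ref{s3} contains the energy estimate, Section \ref{s4} the compactness, Section \ref{s5} the equation for limit points, and Section \ref{s6} the uniqueness. The appendices contain a convergence lemma and the construction of initial data.

\section{Proof of the Main Theorems}\label{s2}

We first fix notation. The spectrum of $K$ is $\{0,2N,4N,\dots\}$. Let $P$ be the projection onto its kernel, the spin-down lowest Landau band, and let $Q=1-P$. The integral kernel of $P$ satisfies
\begin{equation}\label{kernel}
|P(y,y')|=\frac N{2\pi}e^{-N|y-y'|^2/4}.
\end{equation}
Hence the map $e_y:\mathfrak h\to L^2(\R)$ given by $e_y\psi=(P\psi)(y,\cdot)$ obeys
\begin{equation}\label{ey}
e_ye_y^*=\frac N{2\pi},\qquad\int e_y^*e_y\,dy=P .
\end{equation}
For a one-body operator $J$ and a two-body operator $b$, we write
\[
F(J)=\frac1N\sum_jJ_j,\qquad F_2(b)=\frac1{N^2}\sum_{i\ne j}b_{ij}.
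\]
We put $\mathcal T=\sum_jT_j$ and $\|\psi\|_*^2=\|\psi\|^2+N^{-1}\langle\psi,\mathcal T\psi\rangle$. Constants may depend on the nuclei and on upper bounds for $\eps$ and $N/Z$, but never on $N$. Note that $\Lambda$ is bounded below.

Let $\mathcal K$ be the compact operators on $L^2(\R)$ and let $\mathcal A=C_0(\Y;\mathcal K)$. The positive functionals of norm at most one on $\mathcal A$ form a weak* compact metrizable set $\mathcal S$. Its elements are operator-valued measures $\Gamma$, and we write $\Gamma[J]=\int\Tr J(y)\Gamma(dy)$.

Fix a countable $(\mathbb Q+i\mathbb Q)$-subspace $\mathcal D\subset C_c^\infty(\R)$ that is dense in $H^1$. Let $\mathcal J$ be the countable set of observables $f\otimes|u\rangle\langle u|$ with $u\in\mathcal D$ and $f$ as follows. In case (H), $f=1$. In case (S), $f$ runs through a countable set of nonnegative $C_c^1$ functions that approximate each nonnegative $C_c$ function uniformly with supports in a fixed compact set. The span of $\mathcal J$ is dense in $\mathcal A$, so the coordinates $(\Gamma[J])_{J\in\mathcal J}$ identify $\mathcal S$ with a compact subset of $\R^\infty$.

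The proof has five steps.

\begin{itemize}
\item[Step I] (Energy estimate). Theorem \ref{energy} gives $\sup_t\|\psi_N(t)\|_*\leq C$. The same bounds allow us to regularize the Coulomb potentials inside commutators (Proposition \ref{comm}).

\item[Step II] (Compactness). By Theorem \ref{compact}, every subsequence has a further subsequence along which $\Gamma_N^{(k)}(t)\to\int\Gamma^{\otimes k}d\mu_t(\Gamma)$ weak*. The probability measures $\mu_t$ are carried by admissible $\Gamma$, they satisfy $\int E\,d\mu_t\leq C$, and $\mu_0=\delta_{\Gamma_0}$.

\item[Step III] (Limit points solve the Liouville equation). Theorem \ref{liouville} shows that $\mu_t$ solves the continuity equation for the vector field of \eqref{DM}.

\item[Step IV] (Uniqueness). Theorem \ref{unique} shows that \eqref{DM} has exactly one solution $\Gamma_t$ with datum $\Gamma_0$, and that $\mu_t=\delta_{\Gamma_t}$. The limit therefore does not depend on the subsequence, and $\Gamma_N^{(k)}(t_N)\to\Gamma_t^{\otimes k}$ weak* whenever $t_N\to t$.

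\item[Step V] (From weak* to strong convergence). The limit has total trace one. By Lemma \ref{upgrade}, both $\Gamma_N^{(k)}(t_N)$ and $\Gamma_{t_N}^{\otimes k}$ converge to $\Gamma_t^{\otimes k}$ in the sense of $\Rightarrow$. This is the asserted locally uniform convergence.
\end{itemize}

Finally, suppose that $\Gamma_0=p=|\phi_0\rangle\langle\phi_0|$ in case (H). Since $1-p\otimes p\leq(1-p_1)+(1-p_2)$, condition (b) for $k=1$ implies it for $k=2$. The function $\phi_t=\mathcal U_t\phi_0$ solves \eqref{NLS}. This proves Theorems \ref{thmH} and \ref{thmS}.

\section{Energy Estimate}\label{s3}

\begin{theorem}[energy estimate]\label{energy}
For all large $N$, as forms on $\bigwedge^N\mathfrak h$,
\[
\tfrac12\mathcal T-CN\leq H_N\leq C(\mathcal T+N).
\]
\end{theorem}

We prove this in \S\ref{s32}. Conservation of energy gives the following consequence.

\begin{corollary}\label{apriori}
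Under assumption \textnormal{(a)}, $\sup_t\|\psi_N(t)\|_*\leq C$.
\end{corollary}

\subsection{Estimates for the Coulomb Potential}
Fix an even smooth probability density $g$ supported in $[-1,1]$, and let $g_\kappa=\kappa^{-1}g(\cdot/\kappa)$ for $0<\kappa\leq1$. Let $V_\eps^\kappa$ be $V_\eps$ with $|y|$ replaced by $\max(|y|,\kappa)$. We decompose
\[
V_\eps=D_\kappa+M_\kappa+V_{\eps,\kappa},
\]
where
\[
D_\kappa=V_\eps-V_\eps^\kappa\geq0,\qquad V_{\eps,\kappa}=g_\kappa*_zV_\eps^\kappa,\qquad M_\kappa=V_\eps^\kappa-V_{\eps,\kappa}.
\]
Direct integration gives
\begin{gather}
\int_{-1}^1V_\eps\,dz\leq1+C\ln_+\frac1{|y|},\qquad V_\eps\leq\frac1{\Lambda|z|},\label{V1}\\
w_\kappa(y):=\int_\R D_\kappa\,dz=\frac2\Lambda\ln_+\frac\kappa{|y|},\qquad\|w_\kappa\|_{L^2(\R^2)}\leq C\kappa.\label{V2}
\end{gather}
In particular, $0\leq V_{\eps,\kappa}\leq C_\kappa$ uniformly in $\eps$.

\begin{lemma}\label{oneD}
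Let $G\geq0$ be a trace class operator on $L^2(\R)$ with $\tau=\Tr(-\partial_z^2G)<\infty$. Its density satisfies
\[
\|\rho_G\|_\infty\leq(\tau\Tr G)^{1/2},\qquad\|\rho_G\|_\infty\leq2(\tau\|G\|)^{1/2}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\|u\|_\infty^2\leq\|u\|_2\|u'\|_2$ and Cauchy--Schwarz. For the second, split $\delta_z$ into frequencies $|p|\leq s$ and $|p|>s$. This gives
\[
\rho_G(z)^{1/2}=\|G^{1/2}\delta_z\|\leq\big(\|G\|s/\pi\big)^{1/2}+\big(\tau/\pi s\big)^{1/2}.
\]
Choose $s=(\tau/\|G\|)^{1/2}$.
\end{proof}

\begin{lemma}\label{core}
For every trace class operator $0\leq\gamma\leq1$ on $\mathfrak h$ and every $X\in\R^3$,
\[
\Tr\big(D_\kappa(\cdot-X)\gamma\big)\leq C(\kappa+N^{-1/2})(N+\Tr T\gamma).
\]
\end{lemma}

\begin{proof}
Write $D=D_\kappa(\cdot-X)$. Since $D\geq0$, we have $D\leq2PDP+2QDQ$.

For the lowest band, set $G(y)=e_y\gamma e_y^*$ and $\tau(y)=\Tr(-\partial_z^2G(y))$. By \eqref{ey}, $G(y)\leq N/2\pi$ and $\int\tau\,dy\leq\Tr T\gamma$. Lemma \ref{oneD} and \eqref{V2} give
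\[
\Tr(PDP\gamma)\leq C\|w_\kappa\|_2\Big(N\int\tau\,dy\Big)^{1/2}\leq C\kappa(N+\Tr T\gamma).
\]

For the higher bands, let $\Pi=-i\nabla_y+\frac N2y^\perp$. On the range of $Q$ we have $K\geq2N$, so $\Pi^2\leq K+N\leq\frac32K$ there. In the variables $(\eps y,z)$, the operator $-\partial_z^2+\eps^{-2}\Pi^2$ is a magnetic Laplacian. The diamagnetic and Hardy inequalities thus give the first of the bounds
\begin{equation}\label{high}
\|V_\eps(\cdot-X)Q\varphi\|^2\leq\frac6{\Lambda^2}\langle\varphi,T\varphi\rangle,\qquad\|Q\varphi\|^2\leq\frac{\eps^2}{2N}\langle\varphi,T\varphi\rangle .
\end{equation}
The second follows from the spectral gap of $K$. Since $D\leq V_\eps(\cdot-X)$, we conclude that $QDQ\leq CN^{-1/2}T$.
\end{proof}

\begin{lemma}\label{outer}
Uniformly in $y$ and $\eps$, for $\theta>0$ and $u,v\in H^1(\R)$,
\[
V_\eps^\kappa(y,\cdot)\leq-\theta\partial_z^2+C_{\kappa,\theta},\qquad\Big|\int M_\kappa(y,z)\bar uv\,dz\Big|\leq C\kappa^{1/3}\|u\|_{H^1}\|v\|_{H^1}.
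\]
\end{lemma}

\begin{proof}
By \eqref{V1}, $|\int V_\eps^\kappa w\,dz|\leq C(1+|\ln\kappa|)(\|w\|_\infty+\|w\|_1)$. For the first claim take $w=|u|^2$. For the second take $w=\bar uv-g_\kappa*(\bar uv)$, which satisfies $\|w\|_\infty\leq\kappa^{1/2}\|(\bar uv)'\|_2$ and $\|w\|_1\leq\kappa\|(\bar uv)'\|_1$.
\end{proof}

\subsection{Proof of Theorem \ref{energy}}\label{s32}
The one-body density matrix of a normalized antisymmetric vector lies between $0$ and $1$. So Lemma \ref{core} gives
\begin{equation}\label{core1}
\sum_jD_\kappa(x_j-X)\leq C(\kappa+N^{-1/2})(N+\mathcal T).
\end{equation}
Freezing $x_i$ gives, on functions antisymmetric in the other $N-1$ particles,
\begin{equation}\label{core2}
\sum_{j:\,j\ne i}D_\kappa(x_j-x_i)\leq C(\kappa+N^{-1/2})\Big(N+\sum_{j:\,j\neq i}T_j\Big).
\end{equation}
For the lower bound, drop the repulsion and write $V_\eps=D_\kappa+V_\eps^\kappa$ in the attraction. Apply \eqref{core1} and Lemma \ref{outer} with $\kappa$ and $\theta$ small. For the upper bound, drop the attraction and apply \eqref{core2} and Lemma \ref{outer} with $\kappa=1$. \qed

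\subsection{A Commutator Estimate}
Let $J=f(y)\otimes A$. Here $f$ is real, bounded, and Lipschitz, and either $A=1$ or $A=|u\rangle\langle u|$ with $u\in C_c^\infty(\R)$. Constants may now depend on $A$ and on $\|f\|_\infty+\|\nabla f\|_\infty$. We replace $J$ by $\hat J=PJP$, which commutes with $K$.

By \eqref{kernel} and Schur's test, $\|[f,P]\|\leq CN^{-1/2}$. Since $PfP-f=-QfP-fQ$, the second bound in \eqref{high} gives
\begin{equation}\label{hat}
\|(\hat J-J)_1\psi\|\leq CN^{-1/2}\|\psi\|_*
\end{equation}
for antisymmetric $\psi$. This also holds with any bounded operator in place of $A$. Moreover $\hat J^*T\hat J\leq C(1+T)$, because $A$ is bounded on $H^1$ and $KP=0$. Hence
\begin{equation}\label{Fbound}
\|F(\hat J)\psi\|_*\leq C\|\psi\|_* .
\end{equation}
With $U_{\eps,\kappa}=\sum_aq_aV_{\eps,\kappa}(\cdot-X_a)$, define the bounded operators
\[
a_J=i[-\partial_z^2-U_{\eps,\kappa},J],\qquad b_J=i[V_{\eps,\kappa}(x_1-x_2),J_1].
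\]

\begin{proposition}\label{comm}
For antisymmetric $\varphi$ and $\psi$,
\begin{multline*}
\Big|\Big\langle\varphi,\Big(i[H_N,F(\hat J)]-F(a_J)-\frac NZF_2(b_J)\Big)\psi\Big\rangle\Big|\\
\leq\big(C\kappa^{1/3}+C_\kappa N^{-1/2}\big)\|\varphi\|_*\|\psi\|_* .
\end{multline*}
\end{proposition}

\begin{proof}
We have $[T,\hat J]=P[-\partial_z^2,J]P$, so
\[
[H_N,F(\hat J)]=F\big(P[-\partial_z^2,J]P-[U_\eps,\hat J]\big)+\frac NZF_2\big([V_\eps(x_1-x_2),\hat J_1]\big).
\]
Insert $V_\eps=D_\kappa+M_\kappa+V_{\eps,\kappa}$. The terms with $D_\kappa$ and $M_\kappa$ have the form
\[
\frac1N\sum_j\langle\hat J_j\varphi,Y(x_j-X_a)\psi\rangle\quad\text{or}\quad\frac1{N^2}\sum_{i\ne j}\langle\hat J_i\varphi,Y(x_i-x_j)\psi\rangle,
\]
with $Y\in\{D_\kappa,M_\kappa\}$, possibly with the roles of $\varphi$ and $\psi$ exchanged.

For $Y=M_\kappa$, Lemma \ref{outer} in the variable $z_j$ bounds both expressions by $C\kappa^{1/3}\|\varphi\|_*\|\psi\|_*$.

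For $Y=D_\kappa$, use Cauchy--Schwarz with $D_\kappa^{1/2}$ on each side. The factor with $\psi$ is controlled by \eqref{core1} or \eqref{core2}. In the second expression, $\hat J_i\varphi$ is antisymmetric in the particles other than $i$, so \eqref{core2} applies to it as well. In the first, let $\gamma$ be the one-body density matrix of $\varphi/\|\varphi\|$. Then Lemma \ref{core} applies to $\hat J\gamma\hat J/\|J\|^2$, whose kinetic energy is at most $C(N+\Tr T\gamma)$. Both expressions are therefore at most $C(\kappa+N^{-1/2})\|\varphi\|_*\|\psi\|_*$.

All remaining operators are bounded by $C_\kappa$. By \eqref{hat}, removing the projections $P$ from them costs at most $C_\kappa N^{-1/2}\|\varphi\|_*\|\psi\|_*$.
\end{proof}

\section{Compactness of the Marginals}\label{s4}

We first show that the electrons do not drift across the field on our time scale.

\begin{lemma}\label{frozen}
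For every sequence $R_N\geq1$ and every $t_0>0$,
\[
\sup_{|t|\leq t_0}\|\mathbf 1_{|y_1|>2R_N}\psi_N(t)\|^2\leq\|\mathbf 1_{|y_1|>R_N}\psi_N(0)\|^2+o(1).
\]
\end{lemma}

\begin{proof}
Fix a smooth $\chi$ on $\R$ with $\mathbf 1_{[-1,1]}\leq\chi\leq\mathbf 1_{[-2,2]}$, and take $J=\chi(|y|/R_N)\otimes1$. Then $a_J=b_J=0$. By Proposition \ref{comm}, Corollary \ref{apriori}, and \eqref{hat}, the expectation of $J_1$ changes by at most $Ct_0\kappa^{1/3}+C_{\kappa,t_0}N^{-1/2}$. Let $N\to\infty$ and then $\kappa\to0$.
\end{proof}

\begin{theorem}\label{compact}
Every subsequence has a further subsequence and a weakly continuous family $(\mu_t)_{t\in\R}$ of probability measures on $\mathcal S$ such that
\[
\Gamma_N^{(k)}(t_N)\to\int\Gamma^{\otimes k}d\mu_t(\Gamma)\quad\text{weak*, whenever }t_N\to t .
\]
Moreover, $\mu_0=\delta_{\Gamma_0}$, $\int E\,d\mu_t\leq C$, and $\mu_t$-almost every $\Gamma$ is admissible.
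\end{theorem}

\begin{proof}
For $J^1,\dots,J^k\in\mathcal J$, let
\[
m_N(t)=\langle\psi_N(t),F(\hat J^1)\cdots F(\hat J^k)\psi_N(t)\rangle .
\]
Terms with a repeated particle index contribute $O(N^{-1})$. So by \eqref{hat},
\begin{equation}\label{mN}
m_N(t)=\Gamma_N^{(k)}(t)[J^1\otimes\dots\otimes J^k]+O(N^{-1/2}).
\end{equation}
Each $F(\hat J)$ preserves the form domain of $H_N$, and hence
\begin{equation}\label{leib}
\dot m_N=\sum_{l=1}^k\big\langle F(\hat J^{l-1})\cdots F(\hat J^1)\psi_N,\ i[H_N,F(\hat J^l)]\,F(\hat J^{l+1})\cdots F(\hat J^k)\psi_N\big\rangle .
\end{equation}
By \eqref{Fbound} and Proposition \ref{comm} with $\kappa=1$, we get $|\dot m_N|\leq C$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which all these functions converge locally uniformly.

For each $t$, the limits define a consistent family of permutation invariant states on the tensor powers of the unitization of $\mathcal A$. By St\o rmer's theorem \cite{St}, such a family is a unique mixture of product states. The states of the unitization are the elements of $\mathcal S$, so we obtain $\mu_t$. Its moments are continuous in $t$, so it is weakly continuous. By (b), each coordinate has mean $\Gamma_0[J]$ and variance zero under $\mu_0$. Thus $\mu_0=\delta_{\Gamma_0}$. It remains to check the three conditions for admissibility.

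\emph{Energy.} Choose $f_n\in C_c(\Y)$ with $0\leq f_n\uparrow1$, and finite rank operators $0\leq A_n\uparrow-\partial_z^2$. Corollary \ref{apriori} gives $\int\Gamma[f_n\otimes A_n]d\mu_t\leq C$. Monotone convergence yields $\int E\,d\mu_t\leq C$.

\emph{Pauli bound in case} (S). For $J=f\otimes|u\rangle\langle u|\in\mathcal J$, antisymmetry and \eqref{kernel} give
\[
0\leq F(\hat J)\leq N^{-1}\Tr\hat J=\frac{\|u\|^2}{2\pi}\int f=:c .
\]
By \eqref{mN}, $\int\Gamma[J]^kd\mu_t\leq c^k$ for all $k$, so $\Gamma[J]\leq c$ almost surely. As $\mathcal J$ is countable, almost every $\Gamma$ has a density with $\Gamma(y)\leq1/2\pi$.

\emph{Total trace.} With $\chi$ as above and $R\geq1$, let
\[
\Xi_R=\chi(|y|/R)\,\chi(z/R)\,\chi(-i\partial_z/R)\,\chi(z/R)\in\mathcal A,
\]
omitting the first factor in case (H). Then $0\leq\Xi_R\leq1$ and
\[
1-\Xi_R\leq\big(1-\chi(|y|/R)\big)+\big(1-\chi(z/R)^2\big)+CR^{-2}(1-\partial_z^2).
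\]
The first term occurs only in case (S). Its expectation is controlled by Lemma \ref{frozen} and (b). The second term commutes with $K$ and with all potentials. Its expectation thus changes at rate at most $C/R$, and it is small at $t=0$ by (b). The third is controlled by Corollary \ref{apriori}. Hence $\int\Gamma[\Xi_R]d\mu_t\to1$ as $R\to\infty$, and almost every $\Gamma$ has total trace one.
\end{proof}

\section{Limit Points Satisfy the Liouville Equation}\label{s5}

For admissible $\Gamma$, let $\mathfrak q_{y,\Gamma}$ be the sesquilinear form of $h(y)+\lambda W_\Gamma(y,\cdot)$. For $J=f\otimes|u\rangle\langle u|\in\mathcal J$, define
\[
v_J(\Gamma)=2\operatorname{Im}\int f(y)\,\mathfrak q_{y,\Gamma}\big(u,\Gamma(y)u\big)\,dy .
\]
The weak form of \eqref{DM} is $\frac d{dt}\Gamma_t[J]=v_J(\Gamma_t)$. We set $v_J=0$ at non-admissible points.

Let $V_{*,\kappa}=V_{\eps_*,\kappa}$ in case (S) and $V_{*,\kappa}=g_\kappa(z)$ in case (H). Define $v_J^\kappa$ like $v_J$, with $V_{*,\kappa}$ in place of $V_*$ in both potentials. Write $n(y)=\Tr\Gamma(y)$ and $\tau(y)=\Tr(-\partial_z^2\Gamma(y))$. Let $L(y)=1+\sum_a\ln_+|y-Y_a|^{-1}$ in case (S) and $L=1$ in case (H).

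\begin{lemma}\label{field}
For admissible $\Gamma$ and $u,v\in H^1(\R)$,
\begin{gather}
\|W_\Gamma\|_\infty\leq C(1+E(\Gamma))^{1/2},\label{Wb}\\
|\mathfrak q_{y,\Gamma}(u,\Gamma(y)v)|\leq C\big(L(y)+\|W_\Gamma\|_\infty\big)(n(y)+\tau(y))^{1/2}\|u\|_{H^1}\|v\|_2.\label{qb}
\end{gather}
Moreover, $|v_J|+|v_J^\kappa|\leq C_J(1+E)$, and $v_J^\kappa(\Gamma)\to v_J(\Gamma)$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
Let $m(y)=\sup_z\rho_\Gamma(y,z)$. By Lemma \ref{oneD}, $\|m\|_1\leq E^{1/2}$. This is \eqref{Wb} in case (H). In case (S), the Pauli bound and Lemma \ref{oneD} also give $\|m\|_2\leq CE^{1/2}$. Then \eqref{V1} yields
\[
W_\Gamma(y,z)\leq C+\int\Big(1+C\ln_+\frac1{|y-y'|}\Big)m(y')\,dy'\leq C(1+E^{1/2}).
\]

Since $\Gamma(y)\leq1$, we have $\|\Gamma(y)v\|_{H^1}\leq(n+\tau)^{1/2}\|v\|_2$. Together with \eqref{V1}, this gives \eqref{qb}. The same bound holds for the regularized forms, uniformly in $\kappa$. As $L\in L^2_{\rm loc}$, Cauchy--Schwarz in $y$ gives the bounds on $v_J$ and $v_J^\kappa$.

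For almost every $y$, the regularized nuclear forms converge on $H^1(\R)$. In case (S), $V_{*,\kappa}*\rho_\Gamma=g_\kappa*_z(W_\Gamma-D_\kappa*\rho_\Gamma)$, and $\|D_\kappa*\rho_\Gamma\|_\infty\leq\|w_\kappa\|_2\|m\|_2\to0$. In case (H), $V_{*,\kappa}*\rho_\Gamma=g_\kappa*W_\Gamma$. In both cases these functions converge to $W_\Gamma(y,\cdot)$ in $L^2_{\rm loc}(dz)$. Dominated convergence finishes the proof.
\end{proof}

In particular, $v_J$ is a Borel function on $\mathcal S$.

\begin{theorem}\label{liouville}
For every smooth function $\Phi$ of finitely many coordinates $\Gamma[J]$,
\begin{equation}\label{Liou}
\int\Phi\,d\mu_t-\int\Phi\,d\mu_0=\int_0^t\!\!\int\sum_J\partial_J\Phi\;v_J\,d\mu_s\,ds .
\end{equation}
\end{theorem}

\begin{proof}
Polynomials are $C^1$-dense on compact sets, and $v_J$ is integrable by Lemma \ref{field}. So we may take $\Phi=\prod_{l=1}^k\Gamma[J^l]$.

Apply Proposition \ref{comm} to each term of \eqref{leib}. Then discard repeated indices and remove the hats as in \eqref{mN}. Up to an error at most $C\kappa^{1/3}+C_\kappa N^{-1/2}$, the $l$-th term is the expectation in $\psi_N(s)$ of
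\begin{equation}\label{term}
\Big((a_{J^l})_l+\frac NZ(b_{J^l})_{l,k+1}\Big)\prod_{c\ne l}J^c_c .
\end{equation}

For fixed $\kappa$, we may replace $V_{\eps,\kappa}$ by $V_{*,\kappa}$ in \eqref{term} with error $o(1)$. In case (S) this is clear, since $V_{\eps,\kappa}\to V_{*,\kappa}$ uniformly. In case (H), for $\kappa\leq|y|\leq CR_N$, condition (c) gives
\[
\int_{-1}^1V_\eps(y,z)\,dz=\frac{\operatorname{arsinh}(1/(\eps|y|))}{\operatorname{arsinh}(1/\eps)}\to1
\]
uniformly. Also $V_\eps\leq1/(\Lambda|z|)$ and $\Lambda\to\infty$. Hence $V_{\eps,\kappa}(y,z)\to g_\kappa(z)$ uniformly for $|y|\leq CR_N$ and $z\in\R$. Elsewhere the difference is bounded by $C_\kappa$. The operators in \eqref{term} commute with functions of the transverse variables, and by (c) and Lemma \ref{frozen} the region where $|y_l|$ or $|y_{k+1}|$ exceeds $2R_N$ has probability $o(1)$. This justifies the replacement.

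After the replacement, \eqref{term} is built from bounded norm-continuous operator-valued functions on $\Y^{k+1}$ that do not depend on $N$. By Theorem \ref{compact} and Lemma \ref{upgrade}, its expectation converges to
\[
\int v_{J^l}^\kappa(\Gamma)\prod_{c\neq l}\Gamma[J^c]\,d\mu_s(\Gamma).
\]
Integrating in $s$ gives \eqref{Liou} with $v_J^\kappa$ in place of $v_J$, up to an error $C|t|\kappa^{1/3}$. Let $\kappa\to0$, using Lemma \ref{field} and $\int E\,d\mu_s\leq C$.
\end{proof}

\section{Uniqueness}\label{s6}

\begin{theorem}\label{unique}
Equation \eqref{DM} has a unique solution $\Gamma_t$ with datum $\Gamma_0$, and $\mu_t=\delta_{\Gamma_t}$ for all $t$. In particular, $\sup_tE(\Gamma_t)<\infty$.
\end{theorem}

We work on $[0,t_0]$; negative times are treated in the same way. We use the following superposition principle.

\begin{theorem}[{\cite[Theorem 7.1]{AT}}]\label{super}
Let $(\nu_t)_{0\leq t\leq t_0}$ be a weakly continuous family of Borel probability measures on $\R^\infty$. Let $c_i$ be Borel functions with $\int_0^{t_0}\!\int|c_i|d\nu_tdt<\infty$ for each $i$. Suppose that $\frac d{dt}\int\Phi\,d\nu_t=\int\sum_ic_i\partial_i\Phi\,d\nu_t$ in distributions for all smooth cylindrical $\Phi$ that are bounded together with their gradients. Then some probability measure on $C([0,t_0];\R^\infty)$ has time marginals $\nu_t$ and is carried by curves $\xi$ whose coordinates are absolutely continuous and satisfy $\dot\xi_i=c_i(\xi)$ almost everywhere.
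\end{theorem}

\begin{lemma}\label{mild}
Let $t\mapsto\Gamma_t\in\mathcal S$ be continuous, start at $\Gamma_0$, and be admissible for almost every $t$. Suppose that $\int_0^{t_0}E(\Gamma_t)dt<\infty$ and
\[
\Gamma_t[J]=\Gamma_0[J]+\int_0^tv_J(\Gamma_s)ds\qquad(J\in\mathcal J).
\]
Then $\Gamma_t$ is a solution of \eqref{DM}.
\end{lemma}

\begin{proof}
By \eqref{Wb}, $W_t:=W_{\Gamma_t}$ belongs to $L^1_tL_x^\infty$. The Pauli bound is a closed condition, so every $\Gamma_t$ has a density. We choose these densities jointly measurable in $(t,y)$.

Vary $f$, polarize in $u$, and use \eqref{qb} and Fubini's theorem. For almost every $y$, we find that for almost every $t$ and all $u,v\in\mathcal D$,
\begin{multline*}
\langle u,\Gamma_t(y)v\rangle=\langle u,\Gamma_0(y)v\rangle\\
-i\int_0^t\big[\mathfrak q_{y,\Gamma_s}(u,\Gamma_s(y)v)-\mathfrak q_{y,\Gamma_s}(\Gamma_s(y)u,v)\big]ds .
\end{multline*}
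For almost every $y$, the function $n+\tau$ is integrable in time. So by \eqref{Wb} and \eqref{qb}, the right side is an absolutely continuous curve of bounded forms on $H^1(\R)$.

Let $u$ and $v$ have bounded spectral support for $h=h(y)$. Then $e^{-i(s-t)h}u$ and $e^{-i(s-t)h}v$ are smooth curves in $H^1$. Testing with them and using the product rule gives
\[
\Gamma_t(y)=e^{-ith}\Gamma_0(y)e^{ith}-i\lambda\int_0^te^{-i(t-s)h}[W_s(y,\cdot),\Gamma_s(y)]e^{i(t-s)h}ds .
\]
By Gronwall's inequality, the only bounded solution of this linear equation is $\mathcal U_t(y)\Gamma_0(y)\mathcal U_t(y)^*$. This family agrees with $\Gamma_t$ for almost every $t$. Both are continuous in $\mathcal S$, so they agree for all $t$.
\end{proof}

\begin{lemma}\label{gronwall}
Two solutions of \eqref{DM} with the same admissible datum coincide.
\end{lemma}

\begin{proof}
Distinguish the second solution by primes. Put $\Theta_t(y)=\mathcal U_t(y)\Gamma_0(y)^{1/2}$, and define $\Theta_t'$ likewise. We view the Hilbert--Schmidt kernel of $\Theta_t(y)$ as a function of $x=(y,z)$ with values in $L^2(\R)$. Then $\rho=|\Theta|^2$. With $d=\Theta-\Theta'$, Duhamel's formula gives
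\[
\|d_t\|_2\leq\lambda\int_0^t\|(W_s-W'_s)\Theta'_s\|_2\,ds .
\]
We have $|\rho-\rho'|\leq(|\Theta|+|\Theta'|)|d|$. In both regimes $V_*$ is a nonnegative even measure, so Cauchy--Schwarz gives
\[
|W-W'|^2\leq2(W+W')\,\big(V_**|d|^2\big).
\]
Therefore
\begin{align*}
\|(W-W')\Theta'\|_2^2&\leq2\|W+W'\|_\infty\int(V_**|d|^2)\rho'\\
&=2\|W+W'\|_\infty\int|d|^2W'\leq2\|W+W'\|_\infty^2\|d\|_2^2 .
\end{align*}
Since $\|W+W'\|_\infty$ is integrable in time, Gronwall's inequality gives $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Lemma \ref{field} and Theorem \ref{liouville}, Theorem \ref{super} applies to $\mu_t$ and $(v_J)_{J\in\mathcal J}$. Almost every resulting curve starts at $\Gamma_0$. It lies in $\mathcal S$ at rational times, hence at all times. By Theorem \ref{compact} and Fubini's theorem, it is admissible for almost every $t$ and has integrable energy. Lemma \ref{mild} shows that it solves \eqref{DM}, which proves existence. By Lemma \ref{gronwall}, almost all curves equal the same solution $\Gamma_t$. Hence $\mu_t=\delta_{\Gamma_t}$.
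\end{proof}

\appendix

\section{From Weak* to Strong Convergence}\label{appA}

\begin{lemma}\label{upgrade}
Let $\omega_n$ and $\omega$ be positive operator-valued measures on $\Y^k$ of total trace one. Suppose that $\omega_n[D]\to\omega[D]$ for all continuous compact-operator-valued $D$ vanishing at infinity. Then the same holds for all bounded norm-continuous $D$ with values in the bounded operators. Moreover, $\omega_n\Rightarrow\omega$.
\end{lemma}

\begin{proof}
Given $\theta>0$, choose $\Xi=\chi\otimes p$ with $\omega[1-\Xi]<\theta$, where $\chi\in C_c(\Y^k)$, $0\leq\chi\leq1$, and $p$ is a finite rank projection. Then $\omega_n[1-\Xi]<\theta$ for large $n$. By Cauchy--Schwarz,
\[
|\omega_n[D-\Xi D\Xi]|\leq2\theta^{1/2}\sup\|D\|,
\]
and likewise for $\omega$. The hypothesis applies to $\Xi D\Xi$, which proves the first claim.

Now let $D=f\otimes A$ with $f$ fixed and $\|A\|\leq1$. The functions $\Xi D\Xi$ form a bounded subset of a finite-dimensional space. The convergence is therefore uniform in $A$, which is the second claim.
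\end{proof}

\section{Construction of Initial Data}\label{appB}

\begin{proposition}
In either regime, for every admissible $\Gamma_0$ there are Slater determinants $\psi_N(0)$ that satisfy the hypotheses of the corresponding main theorem. Consequently, \eqref{DM} has a unique global solution for every admissible datum.
\end{proposition}

\begin{proof}
We first take $\Y=\R^2$; the construction does not involve $\eps$. Set
\[
\gamma_N=2\pi\int e_y^*\,\Gamma_0(y)\,e_y\,dy .
\]
By \eqref{ey}, $0\leq\gamma_N\leq P$, $\Tr\gamma_N=N$, and $\Tr T\gamma_N=NE(\Gamma_0)$. For $J=f\otimes A\in\mathcal J$, formula \eqref{kernel} gives
\[
\frac1N\Tr J\gamma_N=\int\Big(f*\frac N{2\pi}e^{-N|\cdot|^2/2}\Big)(y)\,\Tr\big(A\Gamma_0(y)\big)\,dy\to\Gamma_0[J].
\]

We pass to a projection by random selection, as in Lieb's variational principle \cite{Lieb}. Write $\gamma_N=\sum_np_n|u_n\rangle\langle u_n|$ and keep each $u_n$ independently with probability $p_n$. The projection $\gamma$ onto the chosen orbitals has mean $\gamma_N$. For bounded self-adjoint $D$, the variance of $\Tr D\gamma$ is at most $N\|D\|^2$. By the inequalities of Chebyshev and Markov, for large $N$ some outcome satisfies
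\[
\Tr T\gamma\leq2N(E(\Gamma_0)+1),\qquad|\Tr D(\gamma-\gamma_N)|\leq N^{2/3}\|D\|
\]
for $D=1$ and for the first $\lfloor\ln N\rfloor$ elements $D$ of $\mathcal J$.

Remove or add at most $N^{2/3}$ orbitals to make the rank exactly $N$. Added orbitals can be taken in the lowest band with one fixed longitudinal factor in $H^1$, since that space is infinite-dimensional. Let $\psi_N(0)$ be the resulting Slater determinant. Condition (a) follows from the upper bound in Theorem \ref{energy}.

By construction, $\Gamma_N^{(1)}(0)\to\Gamma_0$ weak*. In a Slater determinant, $F(J)$ has variance at most $\|J\|^2/N$, so also $\Gamma_N^{(2)}(0)\to\Gamma_0^{\otimes2}$ weak*. Lemma \ref{upgrade} gives (b).

In case (H), apply this construction to $(2\pi)^{-1}\mathbf 1_{|y|^2\leq2}\,\Gamma_0$. Integrating out $y$ gives (b). The transverse distributions are tight, so (c) holds with any $R_N\to\infty$ that grows slowly enough.
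\end{proof}

\end{document}
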